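\documentclass{article}

\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[round]{natbib}
\usepackage{geometry}
\newtheorem{Theor}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^d}
\newcommand{\B}{\mathbb B}
\newcommand{\E}{{\rm E}}
\renewcommand{\P}{{\rm P}}
\newcommand{\Q}{{\rm Q}}
\newcommand{\M}{\mathcal M}
\newcommand{\SC}{{\rm SC}}
\newcommand{\FvM}{{\rm FvM}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\inv}{{\rm inv}}
\newcommand{\dH}{{\rm d}_H}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\tr}{tr}

\title{The Price of M\"obius Invariance: Optimal Goodness-of-Fit Tests\\ for the Spherical Cauchy Model in Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

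\begin{document}
\maketitle

\begin{abstract}
M\"obius-invariant tests of the spherical Cauchy model on~$\Sp$ are exactly distribution-free, but have been observed to lose power as~$d$ grows. We show that invariance itself costs a factor of order~$d$ in sample size, and that this cost can be avoided without giving up exact distribution-freeness. We first obtain the high-dimensional power envelope of all invariant tests against Fisher--von Mises alternatives, uniformly in the sample size~$n$ and in the concentration. Whatever the concentration, these tests have trivial power if~$n=o(d)$ and are inconsistent if~$\limsup n/d<4$. The envelope is attained thanks to a Poincar\'e inequality along the orbits of the M\"obius group. We then introduce anchored tests, which are exactly distribution-free but not invariant. One of them attains, uniformly in the dimension and in the concentration, the asymptotic power of the best test that knows the Fisher--von Mises alternative. Finally, we consider all rotationally symmetric densities whose mean resultant length is bounded below and whose cap distance to the model is at least~$\varepsilon$. The minimax sample size is of order~$\varepsilon^{-2}$ in every dimension and is achieved by an anchored test, whereas it is of order~$d\varepsilon^{-2}$ for invariant tests.
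\end{abstract}

\section{Introduction}
\label{sec:intro}

Directional statistics was developed for observations on the circle and on the ordinary sphere \citep{MJ}, but it is now routinely applied to normalized vectors with hundreds of coordinates. Its standard unimodal model is the Fisher--von Mises family. The spherical Cauchy family of \citet{KM} is a competitor with an elementary normalizing constant and a simple sampler, and these features have led to its use for high-dimensional latent variables \citep{SH}. It is therefore important to know how many observations are needed to check the spherical Cauchy model, and in particular to tell it from the Fisher--von Mises one.

The spherical Cauchy family is the orbit of the uniform distribution under the M\"obius group. \citet{BP} used this to build goodness-of-fit tests: they move the sample M\"obius mean to the origin and apply a uniformity statistic of \citet{GNC}. Their tests are M\"obius-invariant, so that the null distribution is exactly free of the unknown parameter. For fixed~$d$, they derived null and local non-null limits, and their simulations show a clear advantage over the general-purpose test of \citet{EHM}. The same simulations show that power deteriorates as~$d$ increases. The authors relate this to the growing number of parameters, and they list local optimality and a theoretical account of this curse of dimensionality among the open problems.

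For the simple hypothesis of uniformity, the effect of the dimension has been studied by \citet{CPV}, \citet{EGV} and \citet{JP}, among others. For Gaussian data, \citet{OMH} found the power envelope of eigenvalue-based sphericity tests against a spike when~$n$ and~$d$ are proportional; see also \citet{PWBM}, who cover negative spikes. These results do not apply to the spherical Cauchy hypothesis, whose $(d+1)$-dimensional nuisance parameter acts nonlinearly on the data. We are not aware of any power envelope or minimax result for this hypothesis.

In this paper, we determine both what invariant tests can achieve and what arbitrary tests can achieve, and the answers differ by a factor of order~$d$. Write the Fisher--von Mises concentration as~$\kappa=dt/(1-t^2)$, with~$t\in(0,1)$. We prove the following.
\begin{enumerate}
\item As~$d\to\infty$, the best power of an invariant test is an explicit function of~$nt^4/\{d(1+t^2)^2\}$. It equals the level at zero and reaches one when this quantity reaches one (Theorem~\ref{th:FvMinv}).
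\item The best power of an arbitrary test is an explicit function of~$nt^4$ times a factor lying in~$[1/32,1/2]$. A single exactly distribution-free test attains it as~$n\to\infty$, uniformly in~$d\geq1$ and~$\kappa>0$ (Theorem~\ref{th:oracle}).
\item The same gap occurs for a nonparametric class of rotationally symmetric alternatives at distance~$\varepsilon$ from the model. The minimax sample size is of order~$\varepsilon^{-2}$ for arbitrary tests and~$d\varepsilon^{-2}$ for invariant tests (Theorem~\ref{th:minimax}).
\end{enumerate}

The reason for the gap is as follows. A unimodal alternative reveals its axis through its mean direction, and its departure from the model lies along that axis. An invariant test cannot distinguish the alternative from its centered version, so it has to search for the axis in~$d$ dimensions. Our tests retain the axis in the form of one point of the sphere, the \emph{anchor}, computed from a pilot sample. The M\"obius transformations that fix a point still act transitively on the model, and this is all that exact distribution-freeness requires.

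Several ideas used here have antecedents. That invariant tests may be inefficient is known from Stein's example, in which the triangular group does better than the full linear group \citep{LR}, and from \citet{Lockhart}. \citet{McC} observed that, for the Cauchy model on the line, each choice of the point at infinity yields a different ancillary configuration. Learning a direction on one part of the sample and testing on the other is the principle behind the dimension-agnostic tests of \citet{KR}. Our main technical tool is a Poincar\'e inequality along the orbits of the M\"obius group (Theorem~\ref{th:poincare}). It shows that the relevant likelihood ratios are asymptotically invariant, without any expansion of the M\"obius mean and without any condition relating~$n$ and~$d$.

Section~\ref{sec:prelim} sets up the geometry and the alternatives. Section~\ref{sec:inv} derives the envelope of invariant tests. Section~\ref{sec:anch} constructs the anchored tests, Section~\ref{sec:opt} establishes their optimality, and Section~\ref{sec:wrap} discusses what remains open. All proofs are in the appendix.

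Throughout, $p=d+1$, $\B$ is the open unit ball of~$\R^p$, and~$\nu$ is the uniform distribution on~$\Sp$. We write~$\|\cdot\|$ for Euclidean and operator norms, $\|\cdot\|_q$ for the norm of~$L^q(\nu)$, and~$\Pi_\ell$ for the projection onto the space~$\mathcal H_\ell$ of spherical harmonics of degree~$\ell$. Expectation under~$\nu^{\otimes n}$ is denoted by~$\E_0$. The level~$\alpha\in(0,1)$ is fixed, $\Phi$ is the standard normal distribution function, and~$z_\alpha=\Phi^{-1}(1-\alpha)$. The positive constants~$c,C$, and those implied by~$O(\cdot)$ and~$O_\P(\cdot)$, never depend on~$n$ or~$d$.

\section{Preliminaries}
\label{sec:prelim}

\subsection{M\"obius transformations and M\"obius means}

For~$\phi\in\B$, let
$$
\M_\phi(x)=\frac{1-\|\phi\|^2}{\|x+\phi\|^2}(x+\phi)+\phi,
\qquad
w_\phi(x)=\frac{1-\|\phi\|^2}{\|x-\phi\|^2},
\qquad x\in\Sp .
$$
The inverse of~$\M_\phi$ is~$\M_{-\phi}$. It has Jacobian~$w_\phi^d$ and satisfies
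\begin{equation}
\label{eq:chord}
\|\M_{-\phi}(x)-\M_{-\phi}(x')\|^2=w_\phi(x)w_\phi(x')\|x-x'\|^2 .
\end{equation}
The spherical Cauchy distribution~$\SC(\phi)$ is the image~$\M_\phi\nu$ of~$\nu$, and has $\nu$-density~$w_\phi^d$ \citep{KM}. Given a random sample~$X_1,\ldots,X_n$ from~$\P$, we test
$$
H_0:\ \P\in\{\SC(\phi):\phi\in\B\}.
$$

The group~$\mathcal G=\{R\M_\phi:R\in{\rm SO}(p),\phi\in\B\}$ is unimodular and maps spherical caps to spherical caps. It extends to the group of orientation-preserving isometries of~$\B$ for the metric~$2\|d\phi\|/(1-\|\phi\|^2)$, which has curvature~$-1$ and whose distance we denote by~$\dH$. Since~$\M_\phi(0)=\phi$ and since the stabilizer of the origin is~${\rm SO}(p)$, for any~$\gamma\in\mathcal G$ and~$\phi\in\B$ there is a rotation~$R$ such that
\begin{equation}
\label{eq:cocycle}
\M_{-\gamma(\phi)}\circ\gamma=R\,\M_{-\phi}.
\end{equation}
A statistic is \emph{invariant} if it is unchanged when the same~$\gamma\in\mathcal G$ is applied to all observations. We write~$\beta_n(\P)$ for the supremum of the powers at~$\P$ of all (possibly randomized) level-$\alpha$ tests of~$H_0$, and~$\beta_n^\inv(\P)$ for the supremum over invariant ones. Both are nondecreasing in~$n$.

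For a probability measure~$\Q$ on~$\Sp$, let~$\mu(\Q)=\int x\,d\Q$ and~$\Sigma(\Q)=\int xx^Td\Q$. If all atoms of~$\Q$ have mass less than~$1/2$, then exactly one~$\phi\in\B$ solves~$\mu(\M_{-\phi}\Q)=0$. This is the M\"obius mean of \citet[Section~4]{BP}, also known as the conformal barycenter \citep{DE}. It is equivariant under~$\mathcal G$. We need the following dimension-free bound; see \citet{CS} for related estimates.

\begin{Lem}
\label{lem:mean}
Let~$\Q$ have M\"obius mean~$\phi$, and let~$\delta>0$. Assume that~$\|\mu(\Q)\|<\delta^2/8$ and that at least one of~$\|\Sigma(\Q)\|$ and~$\|\Sigma(\M_{-\phi}\Q)\|$ is at most~$1-\delta$. Then~$2\|\phi\|\leq\dH(0,\phi)\leq2\|\mu(\Q)\|/\delta$.
\end{Lem}

We will combine this lemma with the fact that the empirical measure~$\Q_m$ of~$m$ independent draws from~$\Q$ satisfies
\begin{equation}
\label{eq:moments}
\E\|\mu(\Q_m)-\mu(\Q)\|^2\leq 1/m,
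\qquad
\E\|\Sigma(\Q_m)-\Sigma(\Q)\|^2\leq 1/m ;
\end{equation}
for the second bound, majorize the operator norm by the Frobenius norm.

\subsection{Rotationally symmetric alternatives}

Given~$\theta\in\Sp$, write~$x\neq\pm\theta$ as
$$
x=(\tanh y)\,\theta+(\sech y)\,S,
\qquad y\in\R,\quad \|S\|=1,\quad S\perp\theta,
$$
and put~$u=\theta^Tx=\tanh y$ and~$z=\sqrt p\,u$. An absolutely continuous distribution is \emph{rotationally symmetric} about~$\theta$ if~$S$ is uniform and independent of~$y$. Under~$\nu$, the variable~$y$ has a density proportional to~$\sech^dy$, whose distribution function we denote by~$G_d$, and
$$
\tau^2:=\Var_\nu(z^2)=\frac{2d}{d+3}.
$$
The map~$\M_{\tanh(b/2)\theta}$ sends~$(y,S)$ to~$(y+b,S)$; we call it the \emph{shift by~$b$} along~$\theta$. Since~$\dH(0,\tanh(b/2)\theta)=|b|$, it follows that
\begin{equation}
\label{eq:move}
\|\M_\phi(x)-x\|\leq\dH(0,\phi),
\qquad
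\|\Sigma(\M_\phi\Q)-\Sigma(\Q)\|\leq2\dH(0,\phi).
\end{equation}
The M\"obius mean of a rotationally symmetric distribution is~$\tanh(b/2)\theta$, where~$b$ solves~$\E[\tanh(y-b)]=0$.

The Fisher--von Mises distribution~$\FvM(\theta,\kappa)$ has a $\nu$-density proportional to~$e^{\kappa u}$. We always associate with~$\kappa>0$ the number~$t\in(0,1)$ defined by
\begin{equation}
\label{eq:t}
\kappa=\frac{d\,t}{1-t^2}.
\end{equation}
For~$t\in[0,1]$, let~$\Q_t$ be the distribution with $\nu$-density
$$
g_t(x)\propto\exp\{-d\,h(tu)\},
\qquad
h(v)=\log(1+v)-\frac{v}{1+v}.
$$

\begin{Lem}
\label{lem:FvM}
The shift by~$-\artanh t$ maps~$\FvM(\theta,\kappa)$ to~$\Q_t$. For all~$d\geq1$ and~$t\in[0,1]$,
$$
g_t\leq C,
\qquad
\Big\|g_t-1+\frac{d\,t^2}{2p}(z^2-1)\Big\|_4\leq Ct^3,
\qquad
\|\mu(\Q_t)\|\leq \frac{Ct^3}{d}.
$$
In particular, $\|g_t-1\|_4\leq Ct^2$.
\end{Lem}

\section{Power envelope of M\"obius-invariant tests}
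\label{sec:inv}

An upper bound on~$\beta_n^\inv(\P)$ is obtained by averaging the likelihood ratio over rotations and applying the Neyman--Pearson lemma. The resulting test is not M\"obius-invariant, so this bound need not be attained. The next result measures the distance from a rotation-invariant statistic to the M\"obius-invariant ones. Here, $\nabla_iF\in\R^p$ is the spherical gradient of~$F$ in its $i$th argument.

\begin{Theor}
\label{th:poincare}
For any~$d\geq1$ and~$n\geq10$, there is a set~$\mathcal E\subset(\Sp)^n$ with~$\nu^{\otimes n}(\mathcal E)\geq1-C/n$ that has the following property. For any rotation-invariant~$C^1$ function~$F$ on~$(\Sp)^n$, there exists a M\"obius-invariant statistic~$F^\circ$ such that
\begin{equation}
\label{eq:poincare}
\E_0[(F-F^\circ)^2\one_{\mathcal E}]
\leq
\frac{10}{nd}\,\E_0\bigg[\Big\|\sum_{i=1}^n\nabla_iF\Big\|^2\bigg].
\end{equation}
If moreover~$F=\sum_{|I|\leq k}f_I((x_i)_{i\in I})$, where~$I\subset\{1,\ldots,n\}$ and~$f_I\in(\mathcal H_2\oplus\cdots\oplus\mathcal H_\ell)^{\otimes|I|}$, then the right-hand side is at most~$10k^2\ell^2\,\E_0[F^2]/n$.
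\end{Theor}

\citet{BP} found that, for their quadratic statistics and fixed~$d$, estimating~$\phi$ only affects the harmonics of degree one. Theorem~\ref{th:poincare} is a counterpart of this fact for statistics of any order, with an error that does not depend on~$d$. It leads to the following envelope. Let
$$
\Psi(\lambda)=\Phi\Big(\sqrt{-\tfrac12\{\lambda+\log(1-\lambda)\}}-z_\alpha\Big)
\quad\text{for }0\leq\lambda<1,
\qquad
\Psi(\lambda)=1\quad\text{for }\lambda\geq1 .
$$

\begin{Theor}
\label{th:envelope}
Consider a sequence of triples~$(n,d,\P)$ with~$n,d\to\infty$. Assume that some M\"obius image of~$\P$ is rotationally symmetric with $\nu$-density~$g\in L^2(\nu)$. Let~$a_\ell=\|\Pi_\ell g\|_2^2$ and~$A(\rho)=\sum_{\ell\geq2}a_\ell\rho^\ell$, and assume that
\begin{itemize}
\item[(a)] $na_1=o(\sqrt d)$ and~$nA(1)=O(d)$;
\item[(b)] $2na_2/d\to\lambda\in[0,1)$;
\item[(c)] $\limsup\,(2n/d)\log\{1+A(\rho)\}<-\log(1-\rho^2)$ for every~$\rho\in(0,1)$.
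\end{itemize}
Then~$\beta_n^\inv(\P)\to\Psi(\lambda)$.
\end{Theor}

Since~$A(\rho)\leq\rho^2A(1)$, Condition~(c) holds whenever~$\limsup 2nA(1)/d\leq1$. The curve~$\Psi$ is the one obtained by \citet{OMH} for a Gaussian spike with unknown scale. For Fisher--von Mises alternatives, no condition is needed.

\begin{Theor}
\label{th:FvMinv}
With~$t$ as in~\eqref{eq:t},
$$
\lim_{d\to\infty}\ \sup_{n\geq1,\ \kappa>0}\
\bigg|\beta_n^\inv(\FvM(\theta,\kappa))-\Psi\bigg(\frac{nt^4}{d(1+t^2)^2}\bigg)\bigg|=0 .
$$
\end{Theor}

The argument of~$\Psi$ is always less than~$n/(4d)$. Hence, as~$d\to\infty$, the best invariant power against any sequence of Fisher--von Mises distributions tends to~$\alpha$ if~$n=o(d)$, and stays away from one if~$\limsup n/d<4$. This bound covers the tests of \citet{BP} with any weighting measure. It also covers any other rotation-invariant statistic, data-driven or not, applied to their transformed sample.

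\section{Anchored tests and exact distribution-freeness}
\label{sec:anch}

Split the sample into three consecutive blocks, of sizes~$m$, $m$ and~$n'=n-2m$, with~$m\geq3$. From the mean~$\bar X$ of the first block, compute the \emph{anchor}
$$
\xi=-\bar X/\|\bar X\| ,
$$
which estimates the antimode. Let~$\hat\phi$ be the M\"obius mean of the second block, and put
$$
\zeta=-\M_{-\hat\phi}(\xi),
\qquad
Z_i=\M_{-\hat\phi}(X_i),\quad i=m+1,\ldots,n .
$$
These quantities are almost surely well defined when~$\P$ has a density. An \emph{anchored statistic} is a function of~$(\zeta,Z_{m+1},\ldots,Z_n)$ that is unchanged when all arguments undergo the same rotation.

\begin{Prop}
\label{prop:df}
(i) An anchored statistic is unchanged when the same~$\gamma\in\mathcal G$ is applied to~$\xi,X_{m+1},\ldots,X_n$. (ii) Its distribution under~$\SC(\phi)$ does not depend on~$\phi$. It is the distribution obtained when~$X_{m+1},\ldots,X_n$ are uniform and~$\xi$ is any fixed point of~$\Sp$.
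\end{Prop}

The associated \emph{anchored test} rejects~$H_0$ when the statistic exceeds the $(1-\alpha)$-quantile of this distribution. It has level~$\alpha$ for all~$n$ and~$d$, and its critical value can be tabulated from uniform samples. It need not be M\"obius-invariant, because the anchor is not M\"obius-equivariant.

We consider two anchored statistics. With~$\hat v$ the empirical variance of~$\zeta^TZ_i$ over the third block, the first one is
$$
V_n=\frac{\sqrt{n'}}{\tau}(1-p\hat v).
$$
With~$\hat G$ the empirical distribution function of~$\artanh(\zeta^TZ_i)$ over the third block, the second one is
$$
K_n=\inf_{|b|\leq1}\ \sup_{y\in\R}|\hat G(y)-G_d(y-b)|
+\bigg\|\frac1m\sum_{i=m+1}^{2m}Z_iZ_i^T-\frac{I_p}{p}\bigg\| .
$$
The last term detects the alternatives for which the M\"obius mean is poorly determined.

\section{Non-null behaviour and optimality of the anchored tests}
\label{sec:opt}

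We start with Fisher--von Mises alternatives. The envelope~$\beta_n$ allows the test to depend on both~$\theta$ and~$\kappa$. The next result shows that~$V_n$, which uses neither, attains it in all dimensions at once.

\begin{Theor}
\label{th:oracle}
Let~$m=m_n$ satisfy~$m/\sqrt n\to\infty$ and~$m/n\to0$. Denote by~$\beta_n^V(\P)$ the power of the anchored test based on~$V_n$, and let
$$
\Gamma_n=t^2\sqrt{\frac{nd^3}{2(d+1)^2(d+3)}} .
$$
Then, as~$n\to\infty$, uniformly in~$d\geq1$, $\theta\in\Sp$ and~$\kappa>0$,
$$
\beta_n^V(\FvM(\theta,\kappa))=\Phi(\Gamma_n-z_\alpha)+o(1)
\qquad\text{and}\qquad
\beta_n(\FvM(\theta,\kappa))=\Phi(\Gamma_n-z_\alpha)+o(1).
$$
\end{Theor}

The proof shows that the same envelope applies when~$H_0$ is replaced by a single, suitably chosen, spherical Cauchy distribution. The~$d+1$ nuisance parameters therefore have no asymptotic cost, even if~$d$ is much larger than~$n$.

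Theorems~\ref{th:FvMinv} and~\ref{th:oracle} together give the price of invariance. If~$d\to\infty$ and~$t\to0$, the sample sizes needed to reach a power~$\beta\in(\alpha,1)$ are asymptotically
$$
\frac{d\,\Psi^{-1}(\beta)}{t^4}\quad\text{for the best invariant test},
\qquad
\frac{2\{z_\alpha+\Phi^{-1}(\beta)\}^2}{t^4}\quad\text{for }V_n .
$$
For fixed~$\kappa$, one has~$t\sim\kappa/d$, so these sizes are of order~$d^5$ and~$d^4$. The factor~$d^4$ arises because the alternative approaches the model, and the remaining factor~$d$ is due to invariance. For~$\kappa=d\to\infty$, consistency of an invariant test requires~$\liminf n/d\geq(5+\sqrt5)^2/4\approx13.09$, whereas~$V_n$ is consistent as soon as~$n\to\infty$.

We turn to nonparametric alternatives. The distance to the model is measured by
$$
\Delta(\P)=\inf_{\phi\in\B}D(\P,\SC(\phi)),
\qquad
D(\P,\Q)=\sup_{\mathcal C}|\P(\mathcal C)-\Q(\mathcal C)|,
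$$
where~$\mathcal C$ ranges over the spherical caps. The functional~$\Delta$ is M\"obius-invariant. Let~$\mathcal R_d(r,\varepsilon)$ be the class of absolutely continuous distributions on~$\Sp$ that are rotationally symmetric about some unspecified axis and satisfy~$\|\mu(\P)\|\geq r$ and~$\Delta(\P)\geq\varepsilon$. No smoothness is assumed.

\begin{Theor}
\label{th:minimax}
Let~$\beta\in(\alpha,1)$. There exist~$c,C>0$, depending only on~$\alpha$ and~$\beta$, such that the following holds for all~$d\geq1$, $r\in(0,1)$ and~$\varepsilon\in(0,c]$.
\begin{itemize}
\item[(i)] If~$n\geq C/(r\varepsilon)^2$, then the anchored test based on~$K_n$, with~$m=\lfloor n/3\rfloor$, has power at least~$\beta$ on~$\mathcal R_d(r,\varepsilon)$.
\item[(ii)] If~$n\geq Cd/\varepsilon^2$, then some invariant level-$\alpha$ test has power at least~$\beta$ on~$\mathcal R_d(r,\varepsilon)$.
\item[(iii)] There exists~$\P\in\mathcal R_d(r,\varepsilon)$, whose density is an increasing function of~$\theta^Tx$, such that~$\beta_n(\P)<\beta$ if~$n\leq c/\varepsilon^2$, and~$\beta_n^\inv(\P)<\beta$ if~$n\leq cd/\varepsilon^2$.
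\end{itemize}
\end{Theor}

For fixed~$r$, the minimax sample size is thus of order~$\varepsilon^{-2}$ among all tests and of order~$d\varepsilon^{-2}$ among invariant tests. This remains true if the alternatives are required to be unimodal. Some lower bound on~$\|\mu(\P)\|$ is needed in~(i): the proof of~(iii) exhibits rotationally symmetric distributions with mean zero and unknown axis for which every test needs of the order of~$d\varepsilon^{-2}$ observations.

\section{Wrap up and perspectives for future research}
\label{sec:wrap}

Against the alternatives considered here, M\"obius invariance multiplies the required sample size by a factor of order~$d$. Exact distribution-freeness, which was the reason for imposing invariance, has no asymptotic cost against Fisher--von Mises alternatives and costs at most a constant factor in the minimax sense.

The statistics~$V_n$ and~$K_n$ are designed for rotationally symmetric alternatives. To guard against other departures, they can be combined with the omnibus statistic of \citet{BP} computed from the last two blocks. Any such combination is an anchored statistic, hence is exactly distribution-free.

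Some questions remain. Anchored tests depend on how the sample is split, and we do not know whether a nonrandomized permutation-invariant test can be both exactly distribution-free and optimal. We have not studied the choice of~$m$ in small samples, nor how far the particular statistics of \citet{BP} fall below the envelope~$\Psi$. Finally, the proof of Theorem~\ref{th:poincare} relies mainly on unimodularity and on geodesic convexity of the negative log-likelihood, which suggests extensions to other transformation models, such as the angular Gaussian one.

\appendix

\section{Proofs for Section~\ref{sec:prelim}}

\begin{proof}[Proof of Lemma~\ref{lem:mean}]
Assume that~$\phi\neq0$, and take~$\theta=\phi/\|\phi\|$ and~$b=\dH(0,\phi)=2\artanh\|\phi\|$. The function~$f(a)=\E_\Q[\tanh(y-a)]$, with~$y=\pm\infty$ at~$\pm\theta$, satisfies~$f(0)\leq\|\mu(\Q)\|$ and~$f(b)=0$. The function~$-f'(a)=1-\E_\Q[\tanh^2(y-a)]$ is nonnegative and $2$-Lipschitz, and it is at least~$\delta$ at~$a=0$ or at~$a=b$. Hence~$(\delta/2)\min(b,\delta/4)\leq\|\mu(\Q)\|<\delta^2/8$. The minimum must then be~$b$, which gives the result.
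\end{proof}

We will repeatedly use the following standard consequence of L\'evy's concentration inequality \citep{Ledoux}: for any Lipschitz function~$f$ on~$\Sp$ and any~$q\geq1$,
\begin{equation}
\label{eq:levy}
\Big\|f-\int f\,d\nu\Big\|_q\leq C_q\,{\rm Lip}(f)/\sqrt p .
\end{equation}
In particular, $\|z\|_q\leq C_q$. Note also that, with~$v=\tanh b$, the shift by~$-b$ transforms a $\nu$-density~$f(u)$ into a $\nu$-density proportional to
\begin{equation}
\label{eq:shift}
f\Big(\frac{u+v}{1+vu}\Big)(1+vu)^{-d}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:FvM}]
By~\eqref{eq:t}, $\kappa(u+t)/(1+tu)=\kappa t+d\,tu/(1+tu)$, so the first claim follows from~\eqref{eq:shift}. Since~$h(0)=0$ and~$h'(v)=v/(1+v)^2$, we have~$h\geq0$, and~$h(v)=v^2/2+O(|v|^3)$ for~$|v|\leq1/2$. The set~$\{|u|\leq1/(2\sqrt d)\}$ has $\nu$-measure at least~$c$, and~$d\,h(tu)\leq C$ on it. Thus~$c\leq\int e^{-dh(tu)}d\nu\leq1$, so that~$g_t\leq C$.

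The second bound is now trivial for~$t>1/2$. For~$t\leq1/2$, the inequality~$|e^{-a}-1+a|\leq a^2/2$, $a\geq0$, gives~$\|e^{-dh(tu)}-1+d\,t^2z^2/(2p)\|_4\leq Ct^3$, and the bound follows on normalizing.

Finally, $|e^{-dh(tu)}-e^{-dh(-tu)}|\leq Cd\,t^3|u|^3$. Indeed, this follows from the expansion of~$h$ if~$|tu|\leq1/2$, and the left-hand side never exceeds one. By symmetry of~$\nu$, we obtain~$\|\mu(\Q_t)\|=|\int ug_t\,d\nu|\leq Cd\,t^3\int u^4d\nu\leq Ct^3/d$.
\end{proof}

\section{Proofs for Section~\ref{sec:inv}}

The proof of Theorem~\ref{th:poincare} uses the following form of the Bakry--\'Emery criterion \citep[Theorem~1.2(1), with~$N=\infty$]{KoM}. Consider a compact, connected, oriented Riemannian manifold with smooth convex boundary, and a probability measure~$\pi\propto e^{-\mathcal V}d{\rm vol}$ on it, with~$\mathcal V$ smooth and~${\rm Ric}+{\rm Hess}\,\mathcal V\geq k>0$. Then~$\Var_\pi(f)\leq k^{-1}\int\|\nabla f\|^2d\pi$ for every~$C^1$ function~$f$.

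\begin{proof}[Proof of Theorem~\ref{th:poincare}]
Identify a sample~$x=(x_1,\ldots,x_n)$ with its empirical measure. Let~$\mathcal E$ be the set of samples with distinct entries whose M\"obius mean~$\hat\phi(x)$ satisfies
$$
\dH(0,\hat\phi(x))\leq1/20
\qquad\text{and}\qquad
\|\Sigma(\M_{-\hat\phi(x)}x)\|\leq7/10 .
$$
By~\eqref{eq:moments}, a uniform sample satisfies~$\|\mu(x)\|\leq1/100$ and~$\|\Sigma(x)\|\leq3/5$ with probability at least~$1-C/n$. Lemma~\ref{lem:mean} with~$\delta=2/5$ and~\eqref{eq:move} then give~$x\in\mathcal E$.

\medskip
{\sc Conditioning on the orbit.}
The following construction is that of \citet{LS}. Let~$d\gamma$ be a Haar measure on~$\mathcal G$, and let~$J_\gamma(x)$ be the Jacobian of~$\gamma$ acting on~$(\Sp)^n$. For~$x\in\mathcal G\mathcal E$, define a probability measure~$\pi_x$ by
$$
\pi_xf=\frac1{\mathcal N(x)}\int_{\mathcal G}(f\one_{\mathcal E})(\gamma x)J_\gamma(x)\,d\gamma,
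\qquad
\mathcal N(x)=\int_{\mathcal G}\one_{\mathcal E}(\gamma x)J_\gamma(x)\,d\gamma .
$$
Write~$\gamma=R\M_{-\phi}$. The image of~$d\gamma$ under~$\gamma\mapsto\phi=\gamma^{-1}(0)$ is a multiple of the hyperbolic volume. By equivariance and~\eqref{eq:cocycle}, $\gamma x\in\mathcal E$ if and only if~$\phi$ lies in the closed hyperbolic ball~$B_x$ with center~$\hat\phi(x)$ and radius~$1/20$. In particular, $0<\mathcal N(x)<\infty$.

The chain rule and right invariance of~$d\gamma$ give~$\mathcal N(\gamma x)=\mathcal N(x)/J_\gamma(x)$ and~$\pi_{\gamma x}=\pi_x$. Substituting~$x'=\gamma x$, and then replacing~$\gamma$ by~$\gamma^{-1}$, we obtain for any~$f\geq0$
\begin{equation}
\label{eq:disint}
\int_{\mathcal E}\pi_xf\,d\nu^{\otimes n}(x)
=\int_{\mathcal E}f(x')\int_{\mathcal G}\frac{\one_{\mathcal E}(\gamma x')}{\mathcal N(\gamma x')}\,d\gamma\,d\nu^{\otimes n}(x')
=\int_{\mathcal E}f\,d\nu^{\otimes n}.
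\end{equation}
Put~$F^\circ(x)=\pi_xF$ on~$\mathcal G\mathcal E$, and~$F^\circ=0$ elsewhere. This statistic is invariant. In view of~\eqref{eq:disint}, the bound~\eqref{eq:poincare} will follow if we show that, for all~$x\in\mathcal E$,
\begin{equation}
\label{eq:fiber}
\Var_{\pi_x}(F)\leq\frac{10}{nd}\,\pi_x\Big\|\sum_i\nabla_iF\Big\|^2 .
\end{equation}

\medskip
{\sc Proof of~\eqref{eq:fiber}.}
On rotation-invariant functions, $\pi_x$ agrees with the law of~$\M_{-\phi}x$, where~$\phi\in B_x$ has a density proportional to~$e^{-\mathcal V_x}$ with respect to the hyperbolic volume, with~$\mathcal V_x(\phi)=-d\sum_i\log w_\phi(x_i)$. Fix~$\phi\in B_x$ and let~$\tilde x=\M_{-\phi}x$. The unit-speed geodesics through~$\phi$ are~$\phi_b=\M_\phi(\tanh(b/2)v)$, $v\in\Sp$. By~\eqref{eq:cocycle}, $\M_{-\phi_b}$ equals~$\M_{-\tanh(b/2)v}\circ\M_{-\phi}$ up to a rotation. Therefore,
$$
\mathcal V_x(\phi_b)=\mathcal V_x(\phi)+d\sum_i\log(\cosh b-v^T\tilde x_i\sinh b),
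\qquad
\frac{\partial}{\partial b}F(\M_{-\phi_b}x)\Big|_{b=0}=-v^T\sum_i\nabla_iF(\tilde x).
$$
The second identity shows that the hyperbolic gradient of~$\phi\mapsto F(\M_{-\phi}x)$ has norm~$\|\sum_i\nabla_iF(\tilde x)\|$. The first one shows that the Hessian of~$\mathcal V_x$ in the direction~$v$ is~$nd\{1-v^T\Sigma(\tilde x)v\}$. Since~$\tilde x\in\mathcal E$, \eqref{eq:move} gives~$\|\Sigma(\tilde x)\|\leq4/5$. The Ricci curvature of~$\B$ is~$-d$, so that, on~$B_x$,
$$
{\rm Ric}+{\rm Hess}\,\mathcal V_x\geq nd/5-d\geq nd/10 .
$$
Hyperbolic balls are convex, so the Bakry--\'Emery criterion yields~\eqref{eq:fiber}.

\medskip
{\sc The last claim.}
If~$f\in\mathcal H_2\oplus\cdots\oplus\mathcal H_\ell$, then integration by parts gives
$$
\int\nabla f\,d\nu=d\int xf(x)\,d\nu(x)=0,
\qquad
\int\|\nabla f\|^2d\nu\leq\ell(\ell+d-1)\|f\|_2^2\leq d\ell^2\|f\|_2^2 .
$$
Hence~$\sum_{i\in I}\nabla_if_I$ integrates to zero in each variable~$x_j$, $j\in I$. These vector-valued functions are thus orthogonal for distinct sets~$I$, as are the~$f_I$. Consequently,
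$$
\E_0\Big\|\sum_i\nabla_iF\Big\|^2
\leq\sum_I|I|\sum_{i\in I}\E_0\|\nabla_if_I\|^2
\leq dk^2\ell^2\,\E_0[F^2] ,
$$
which completes the proof.
\end{proof}

We now prepare the proof of Theorem~\ref{th:envelope}. Let~$g_\theta$ be the version of~$g$ with axis~$\theta$, and let
$$
L=\int\prod_{i=1}^ng_\theta(X_i)\,d\nu(\theta).
$$
An invariant test~$\psi$ has size~$\E_0[\psi]$, and its power at~$\P$ is~$\E_0[\psi L]$. Let~$\rho$ be the inner product of two independent uniform directions, and let~$\mathcal P_\ell$ be the Gegenbauer polynomials of~$\Sp$, normalized by~$\mathcal P_\ell(1)=1$. The Funk--Hecke formula gives
\begin{equation}
\label{eq:second}
\E_0[L^2]=\E[\{1+\chi(\rho)\}^n],
\qquad
\chi(\rho)=\sum_{\ell\geq1}a_\ell\mathcal P_\ell(\rho)\geq-1 .
\end{equation}
Here, $\mathcal P_1(\rho)=\rho$ and~$\mathcal P_2(\rho)=(p\rho^2-1)/d$. Let~$\omega$ be a coordinate of a uniform point of~$\mathbb S^{d-1}$. Laplace's formula~$\mathcal P_\ell(\rho)=\E_\omega[(\rho+{\rm i}\omega\sqrt{1-\rho^2})^\ell]$ implies that
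\begin{equation}
\label{eq:laplace}
|\mathcal P_\ell(\rho)|\leq\E_\omega[\{\rho^2+(1-\rho^2)\omega^2\}^{\ell/2}].
\end{equation}
Steps~1--3 below follow the pattern of small subgraph conditioning \citep{Janson}: a second moment bound reduces~$L$ to finitely many polynomials, whose limit is found by the method of moments.

\begin{proof}[Proof of Theorem~\ref{th:envelope}]
Let~$v_j=\lambda^j/(2j)$ and~$\sigma^2=\sum_{j\geq2}v_j=-\frac12\{\lambda+\log(1-\lambda)\}$. For~$N$ standard normal, $\E[\exp\{\lambda(N^2-1)/2\}]=e^{\sigma^2}$.

\medskip
{\sc Step 1: $\limsup\E_0[L^2]\leq e^{\sigma^2}$.}
The density of~$\rho$ is at most~$C\sqrt d(1-\rho^2)^{(d-2)/2}$. We fix a small~$\delta>0$ and split~\eqref{eq:second} into three parts.

First, let~$|\rho|\leq\delta$. By~\eqref{eq:laplace}, $|\mathcal P_\ell(\rho)|\leq C(|\rho|^3+d^{-3/2})$ for all~$\ell\geq3$. With~$\bar\rho=\sqrt p\rho$, Conditions~(a)--(b) give
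$$
n\chi(\rho)\leq o(1)|\bar\rho|+\{\lambda/2+o(1)\}(\bar\rho^2-1)+C|\rho|\bar\rho^2+o(1).
$$
The density of~$\bar\rho$ converges to the standard normal one and is at most~$C\exp\{-(d-2)\bar\rho^2/(2p)\}$. If~$\lambda+2C\delta<1$, then dominated convergence shows that this part is at most~$e^{\sigma^2}+o(1)$.

Second, let~$|\rho|>1-\delta$. By~(a), $(1+\chi)^n\leq e^{Cd}$, whereas this region has probability at most~$C\sqrt d(2\delta)^{(d-2)/2}$. This part tends to zero if~$\delta$ is small enough.

Third, let~$\delta<|\rho|\leq1-\delta$. The power series~$(n/d)A$ have nonnegative coefficients and are uniformly bounded on~$[0,1]$. They are therefore uniformly Lipschitz on compact subsets of~$[0,1)$, and so are the functions~$(2n/d)\log(1+A)$. Since~$\omega\to0$ in probability, \eqref{eq:laplace} gives~$\chi(\rho)\leq A(|\rho|)+o(d/n)$, uniformly in this region. By the same equicontinuity, (c) holds uniformly on~$[\delta,1-\delta]$. Thus~$\{1+\chi(\rho)\}^n(1-\rho^2)^{d/2}\leq e^{-cd}$ eventually, and this part tends to zero too.

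\medskip
{\sc Step 2: polynomial approximation.}
Let~$q_\theta=\Pi_2g_\theta$, and define~$U_0=1,U_1=0,U_2,\ldots$ through
$$
U(w)=\sum_{j\geq0}U_jw^j=\int\prod_{i=1}^n\{1+wq_\theta(X_i)\}\,d\nu(\theta).
$$
The~$U_j$ are orthogonal, and~$L_k=\sum_{j\leq k}U_j$ is the orthogonal projection of~$L$ onto the space of sums~$\sum_{|I|\leq k}f_I$ with~$f_I\in\mathcal H_2^{\otimes|I|}$. Moreover,
$$
\E_0[U_j^2]=\binom nj\E[\{a_2\mathcal P_2(\rho)\}^j]\to\frac{\E[\{\lambda(N^2-1)/2\}^j]}{j!},
$$
and these limits sum to~$e^{\sigma^2}$. By Step~1,
\begin{equation}
\label{eq:trunc}
\lim_{k\to\infty}\limsup\E_0[(L-L_k)^2]=0 .
\end{equation}

\medskip
{\sc Step 3: $L$ converges in distribution to~$\exp(\sigma N-\sigma^2/2)$.}
Let~$\theta_1,\ldots,\theta_r$ be independent and uniform. For~$J\subset\{1,\ldots,r\}$, put~$m_J=\int\prod_{a\in J}q_{\theta_a}\,d\nu$. Then
\begin{equation}
\label{eq:gen}
\E_0\Big[\prod_{a=1}^rU(w_a)\Big]=\E\Big[\Big(1+\sum_{|J|\geq2}m_J\prod_{a\in J}w_a\Big)^n\Big].
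\end{equation}
The variables~$\sqrt p\,\theta_a^T\theta_b$, $a<b$, converge jointly, with all moments, to independent standard normal variables~$N_{ab}$. Hence~$nm_{\{a,b\}}=na_2\mathcal P_2(\theta_a^T\theta_b)$ converges in the same sense to~$\lambda(N_{ab}^2-1)/2$.

For larger sets~$J$, write~$q_\theta(x)=c_n\,p\,x^TB_\theta x$, where~$B_\theta=\theta\theta^T-I_p/p$ and~$c_n^2=a_2/\tau^2=O(p/n)$. Let~$W$ be standard normal in~$\R^p$. Its norm is independent of its direction and~$\E\|W\|^{2|J|}\geq p^{|J|}$, so that
$$
|m_J|\leq|c_n|^{|J|}\Big|\E_W\prod_{a\in J}W^TB_{\theta_a}W\Big| .
$$
By Wick's formula, the last expectation is a fixed linear combination of products of traces~$\tr(B_{\theta_{a_1}}\cdots B_{\theta_{a_k}})$, where the index sets in each product partition~$J$. Such a trace vanishes if~$k=1$. If~$k\geq2$, expand it. A term containing~$j\geq2$ of the rank-one factors is~$\pm p^{j-k}$ times a product of~$j$ inner products between distinct~$\theta_a$'s, and the other terms equal~$\pm p^{1-k}$. The trace is therefore~$O(p^{-k/2})$ in every~$L^q$. It follows that~$m_J=O(n^{-|J|/2})$ in every~$L^q$, so that~$nm_J\to0$ for~$|J|\geq3$.

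Consequently, each coefficient of~\eqref{eq:gen} converges to the corresponding coefficient of
$$
\prod_{a<b}\E\big[e^{\lambda w_aw_b(N_{ab}^2-1)/2}\big]
=\prod_{a<b}\exp\Big\{\sum_{j\geq2}v_j(w_aw_b)^j\Big\}
=\E\Big[\prod_{a=1}^rU^\infty(w_a)\Big],
$$
where~$U^\infty(w)=\exp\{\sum_{j\geq2}(w^jY_j^\infty-w^{2j}v_j/2)\}$ and the~$Y_j^\infty$ are independent centered normal variables with variances~$v_j$. In other words, all joint moments of the~$U_j$ converge to those of the coefficients~$U_j^\infty$ of~$U^\infty$.

Define~$Y_2,Y_3,\ldots$ by the formal identity~$U(w)=\exp\{\sum_{j\geq2}(w^jY_j-w^{2j}v_j/2)\}$. The vectors~$(U_2,\ldots,U_k)$ and~$(Y_2,\ldots,Y_k)$ are fixed polynomial functions of each other. The joint moments of the~$Y_j$ thus converge to those of the Gaussian variables~$Y_j^\infty$, which implies joint convergence in distribution. Hence~$L_k$ converges in distribution to~$\sum_{j\leq k}U_j^\infty$. These are partial sums of the Hermite expansion of~$U^\infty(1)$, and they converge to~$U^\infty(1)$ in~$L^2$. Since~$U^\infty(1)$ is distributed as~$\exp(\sigma N-\sigma^2/2)$, the claim follows from~\eqref{eq:trunc}.

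\medskip
{\sc Step 4: $L$ is asymptotically invariant.}
Let~$L^\inv$ be the conditional expectation of~$L$, under~$\nu^{\otimes n}$, given the $\sigma$-field of invariant sets. Then~$\E_0|L-L^\inv|\leq2\E_0|L-F|$ for every bounded invariant~$F$. Theorem~\ref{th:poincare} applies to~$L_k$ with~$\ell=2$. Taking for~$F$ the truncation of~$L_k^\circ$ to~$[0,M]$, we get
$$
\E_0|L-F|\leq\E_0[(L-M)_+]+\E_0|L-L_k|+\Big(\frac{40k^2\E_0[L^2]}{n}\Big)^{1/2}+\frac{CM}{n}.
$$
Let~$n\to\infty$, and then~$k,M\to\infty$. Step~1 and~\eqref{eq:trunc} give~$\E_0|L-L^\inv|\to0$.

By the Neyman--Pearson lemma,
$$
\beta_n^\inv(\P)=\inf_{a\geq0}\{a\alpha+\E_0[(L^\inv-a)_+]\}.
$$
This functional of the law of~$L^\inv$ is $1$-Lipschitz for the Wasserstein distance of order one. By Steps~1 and~3 and the convergence just proved, that law converges in this distance to the law of~$\exp(\sigma N-\sigma^2/2)$. For the latter, the functional equals~$\Phi(\sigma-z_\alpha)=\Psi(\lambda)$.
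\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:FvMinv}]
Put~$s=t^2/(1+t^2)$. Since~$\Psi$ is continuous on~$[0,\infty]$, it suffices to show that~$\beta_n^\inv\to\Psi(\lambda)$ along any sequence with~$d\to\infty$, $t\to t_0\in[0,1]$ and~$ns^2/d\to\lambda\in[0,\infty]$, and with~$n$ either bounded or diverging.

Assume first that~$\lambda<1$ and~$n\to\infty$. We apply Theorem~\ref{th:envelope} with~$g=g_t$. Lemma~\ref{lem:FvM} gives~$a_1=p\|\mu(\Q_t)\|^2\leq Ct^6/d$ and~$A(1)\leq Ct^4$. Since~$nt^4=O(d)$, Condition~(a) holds. For~(b)--(c), we consider two cases.

(i) If~$t_0=0$, then Lemma~\ref{lem:FvM} gives~$a_2\sim t^4/2$ and~$\sum_{\ell\geq3}a_\ell=O(t^6)$. Both~$2na_2/d$ and~$2nA(1)/d$ then tend to~$\lambda$, so that~(b) and~(c) hold.

(ii) If~$t_0>0$, let~$s_0=\lim s$. As a function of~$z$, $g_t$ converges boundedly and locally uniformly to~$(1+t_0^2)^{1/2}\exp(-t_0^2z^2/2)$. This is the density of the centered normal law with variance~$1-s_0$ with respect to the standard one. The moments of~$z$ converge to the standard normal ones, so the orthonormal polynomials of~$z$ converge to the normalized Hermite polynomials. Each~$a_\ell$ thus converges to the square of the $\ell$th Hermite coefficient of the limit. Since~$A(1)$ is bounded, Mehler's formula gives~$a_2\to s_0^2/2$ and~$1+A(\rho)\to(1-s_0^2\rho^2)^{-1/2}$ for~$\rho\in(0,1)$. This proves~(b). Condition~(c) follows from
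$$
\frac{2n}{d}\log\{1+A(\rho)\}\to-\frac{\lambda}{s_0^2}\log(1-s_0^2\rho^2)\leq-\lambda\log(1-\rho^2).
$$

The remaining sequences are handled by monotonicity in~$n$. If~$n$ is bounded, then~$\lambda=0$, and comparison with the sample size~$\lceil\sqrt d\rceil$ gives~$\alpha\leq\beta_n^\inv\leq\alpha+o(1)$. If~$\lambda\geq1$, then comparison with the sample size~$\lfloor\lambda'd/s^2\rfloor$ gives~$\liminf\beta_n^\inv\geq\Psi(\lambda')$ for every~$\lambda'\in(0,1)$, and~$\Psi(\lambda')\to1$ as~$\lambda'\to1$.
\end{proof}

\section{Proofs for Section~\ref{sec:anch}}

\begin{proof}[Proof of Proposition~\ref{prop:df}]
(i) Applying~$\gamma$ replaces~$\hat\phi$ by~$\gamma(\hat\phi)$. By~\eqref{eq:cocycle}, the vectors~$\zeta,Z_{m+1},\ldots,Z_n$ then undergo a common rotation.

(ii) Fix~$e\in\Sp$ and condition on the first block. Choose a rotation~$R$ with~$R\M_{-\phi}(\xi)=e$, and apply~(i) with~$\gamma=R\M_{-\phi}$. The anchor becomes~$e$, and the observations of the last two blocks become independent and uniform.
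\end{proof}

\section{Proofs for Section~\ref{sec:opt}}

We first record two facts about the anchor. If~$\mu(\P)$ is a positive multiple of~$\theta$, then
\begin{equation}
\label{eq:anchor}
\|\xi+\theta\|\leq\frac{2\|\bar X-\mu(\P)\|}{\|\mu(\P)\|}=O_\P\Big(\frac1{\|\mu(\P)\|\sqrt m}\Big).
\end{equation}
Moreover, a negative shift along~$\theta$ does not increase the distance of any point to~$-\theta$. The bound on~$\|\xi+\theta\|$ therefore remains valid after such a shift.

The proof of Theorem~\ref{th:oracle} requires the following lemma.

\begin{Lem}
\label{lem:var}
Let~$t\in[0,1]$, $\zeta\in\Sp$, $\|\phi\|\leq1/4$ and~$\epsilon=\|\phi\|+\|\zeta-\theta\|$. Let~$f$ be the function~$x\mapsto\sqrt p\,\zeta^T\M_{-\phi}(x)$ minus its $\nu$-mean. Then~$\|f-z\|_q\leq C_q\epsilon$ for all~$q\geq1$, and
$$
\Var_{\Q_t}(f)=\Var_{\Q_t}(z)+O(\|\phi\|^2+\epsilon t^2).
$$
\end{Lem}

\begin{proof}
On the sphere, $\M_{-\phi}(x)=w(x)(x-\phi)-\phi$, with~$w(x)=(1-\|\phi\|^2)/(1+\|\phi\|^2-2\phi^Tx)$. The function~$w(x)-1-2\phi^Tx$ and its gradient are~$O(\|\phi\|^2)$ on the closed unit ball. Hence
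$$
\zeta^T\M_{-\phi}(x)=\zeta^Tx+2(\phi^Tx)(\zeta^Tx)+e(x),
\qquad
{\rm Lip}(e)\leq C\|\phi\|^2 .
$$
The first claim now follows from~\eqref{eq:levy}. The first two terms on the right are uncorrelated under~$\nu$, by parity, so~\eqref{eq:levy} also gives~$\|f\|_2^2=1+O(\|\phi\|^2)$. Finally,
$$
\Var_{\Q_t}(f)=\|f\|_2^2+\int f^2(g_t-1)\,d\nu-\Big\{\int f(g_t-1)\,d\nu\Big\}^2 .
$$
Replacing~$f$ by~$z$ in the two integrals produces an error~$O(\epsilon\|g_t-1\|_2)=O(\epsilon t^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:oracle}]
It suffices to consider sequences along which~$\Gamma_n\to\Gamma\in[0,\infty]$, $t\to t_0\in[0,1]$, and~$d$ is either constant or diverging. Note that~$\Gamma_n=\sqrt n\,d\,t^2\tau/(2p)$, and that~$nt^4/32\leq\Gamma_n^2\leq nt^4/2$.

\medskip
{\sc Upper bound on~$\beta_n$.}
We may assume that~$\Gamma<\infty$, so that~$t=O(n^{-1/4})$. By Lemma~\ref{lem:FvM}, one shift maps~$\FvM(\theta,\kappa)$ to~$\Q_t$ and some spherical Cauchy distribution to~$\nu$. Thus~$\beta_n$ is at most the power of the Neyman--Pearson test of~$\nu$ against~$\Q_t$. The same lemma gives~$n\|g_t-1\|_2^2\to\Gamma^2$ and~$n\|g_t-1\|_4^4\to0$. A Taylor expansion and Lyapunov's theorem then show that~$\sum_i\log g_t(X_i)$ is asymptotically normal under~$\nu$, with mean~$-\Gamma^2/2$ and variance~$\Gamma^2$. By Le Cam's third lemma, $\limsup\beta_n\leq\Phi(\Gamma-z_\alpha)$. Since~$\beta_n^V\leq\beta_n$, it remains to prove that~$\beta_n^V\to\Phi(\Gamma-z_\alpha)$.

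\medskip
{\sc A decomposition of~$V_n$.}
Suppose that the last two blocks are drawn from~$\Q_t$ and that~$\epsilon=\|\hat\phi\|+\|\zeta-\theta\|=o_\P(1)$. Condition on the first two blocks, and let~$f$ be as in Lemma~\ref{lem:var}, with~$\phi=\hat\phi$. Then~$p\hat v$ is the empirical variance of~$n'$ independent copies of~$f(X)$. Since~$g_t\leq C$, all moments of~$f(X)$ are bounded. Hence
\begin{equation}
\label{eq:Vn}
V_n=\frac{\sqrt{n'}}{\tau}\big\{1-\Var_{\Q_t}(z)+O(\|\hat\phi\|^2+\epsilon t^2)\big\}+N_n,
\qquad N_n=O_\P(1).
\end{equation}
If in addition~$t\to0$, then the conditional variance of~$\{f(X)-\E f(X)\}^2$ is~$\tau^2+o_\P(1)$, and Lyapunov's theorem shows that~$N_n$ is asymptotically standard normal.

Under uniformity, Lemma~\ref{lem:mean} and~\eqref{eq:moments} give~$\|\hat\phi\|^2=O_\P(1/m)=o_\P(n^{-1/2})$. In this case~$t=0$, and we may take~$\theta=\zeta$ after conditioning. Thus~$V_n$ is asymptotically standard normal. By Proposition~\ref{prop:df}, its critical value tends to~$z_\alpha$ and its size tends to~$\alpha$.

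If~$\Gamma=0$, then~$n\|g_t-1\|_2^2\to0$. The law of the sample is then within~$o(1)$, in total variation, of the law of a spherical Cauchy sample, so that~$\beta_n^V\to\alpha$.

Assume from now on that~$\Gamma>0$, so that~$t^2\geq cn^{-1/2}$ and~$mt^2\to\infty$. The mean resultant length of~$\FvM(\theta,\kappa)$ is the ratio~$\mathcal I_{p/2}(\kappa)/\mathcal I_{p/2-1}(\kappa)$ of modified Bessel functions. Since~$\mathcal I_{p/2-1}=\mathcal I_{p/2+1}+(p/\kappa)\mathcal I_{p/2}$ and~$\mathcal I_{p/2+1}\leq\mathcal I_{p/2}$, this ratio is at least~$\kappa/(\kappa+p)\geq t/3$. By Proposition~\ref{prop:df}(i), we may shift the anchor and the last two blocks by~$-\artanh t$. These blocks are then drawn from~$\Q_t$, and~\eqref{eq:anchor} gives~$\|\xi+\theta\|=o_\P(1)$. We consider two cases.

\medskip
(i) Assume that~$t_0=0$ or~$d\to\infty$. By Lemma~\ref{lem:FvM}, $\|\Sigma(\Q_t)\|\leq1/2+o(1)$ and~$\|\mu(\Q_t)\|=o(t)$. Lemma~\ref{lem:mean} and~\eqref{eq:moments} give~$\|\hat\phi\|=o_\P(t)$, and~\eqref{eq:move} gives~$\epsilon=o_\P(1)$. The error term inside the braces of~\eqref{eq:Vn} is thus~$o_\P(t^2)$. If~$t_0=0$, then Lemma~\ref{lem:FvM} yields
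$$
1-\Var_{\Q_t}(z)=\frac{d\,t^2\tau^2}{2p}+O(t^3),
$$
so that~$V_n=\Gamma_n\{1+o_\P(1)\}+N_n$ and~$\beta_n^V\to\Phi(\Gamma-z_\alpha)$. If~$t_0>0$ and~$d\to\infty$, then the limit of~$g_t$ found in the proof of Theorem~\ref{th:FvMinv} gives~$\Var_{\Q_t}(z)\to1/(1+t_0^2)<1$. Hence~$\beta_n^V\to1$, as required since~$\Gamma=\infty$.

\medskip
(ii) Assume that~$d$ is constant and~$t_0>0$, so that~$\Gamma=\infty$. Let~$\Q^\circ$ be the shift of~$\Q_{t_0}$ that has mean zero, and apply this fixed shift to the anchor and to the last two blocks. The law of each observation then converges to~$\Q^\circ$ in total variation, and the anchor still converges to~$-\theta$. Since~$\|\Sigma(\Q^\circ)\|<1$, Lemma~\ref{lem:mean} gives~$\hat\phi\to0$ and~$\zeta\to\theta$ in probability. Therefore~$p\hat v\to p\int u^2d\Q^\circ$ in probability, and it suffices to show that this limit is less than one.

We have~$g_{t_0}\propto\exp\{-d/(1+t_0u)\}(1+t_0u)^{-d}$. By~\eqref{eq:shift}, the $\nu$-density~$g^\circ$ of~$\Q^\circ$ thus satisfies
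$$
(\log g^\circ)'(u)=\frac{a-d\,v(1+vu)}{(1+vu)^2}
$$
for some~$a>0$ and~$v\in(-1,1]$. The numerator is nonincreasing in~$u$ and not identically zero, so~$g^\circ$ is a nonconstant unimodal function of~$u$. Since~$g^\circ-1$ is orthogonal to~$1$ and~$u$, it changes sign at least twice. It is therefore positive on some interval~$(u_1,u_2)$ and negative outside its closure. This gives
$$
\int u^2d\Q^\circ-\frac1p=\int(u-u_1)(u-u_2)(g^\circ-1)\,d\nu<0 ,
$$
which completes the proof.
\end{proof}

For Theorem~\ref{th:minimax}, we need to show that small errors in the anchor and in the M\"obius mean cannot hide a departure from the model, whatever the dimension.

\begin{Lem}
\label{lem:tilt}
There exist absolute constants~$\epsilon_0,C>0$ with the following property. Let~$\Q$ be absolutely continuous and rotationally symmetric about~$\theta$. Let~$\phi\in\B$ and~$\xi\in\Sp$ satisfy~$\|\phi\|+\|\xi+\theta\|\leq\epsilon\leq\epsilon_0$, and put~$\zeta=-\M_{-\phi}(\xi)$. Let~$H$ be the distribution function of~$Y=\artanh\{\zeta^T\M_{-\phi}(X)\}$ for~$X\sim\Q$, and let
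$$
K=\inf_{|b|\leq1}\sup_{v\in\R}|H(v)-G_d(v-b)| .
$$
Then~$K\geq\Delta(\Q)/4-C\epsilon$. If~$\Q=\nu$, then~$K\leq C\epsilon$.
\end{Lem}

\begin{proof}
Let~$(y,S)$ be the coordinates of~$X$, and let~$\eta=\M_\phi(\zeta)$. By~\eqref{eq:move}, $\|\eta-\theta\|\leq C\epsilon$. By~\eqref{eq:chord},
\begin{equation}
\label{eq:bipolar}
e^{2Y}=k\,\frac{\|X-\xi\|^2}{\|X-\eta\|^2},
\qquad
k=\frac{w_\phi(\xi)}{w_\phi(\eta)}=1+O(\epsilon).
\end{equation}
Put~$\delta_1=1+\xi^T\theta$ and~$\delta_2=1-\eta^T\theta$, which are~$O(\epsilon^2)$. Then~\eqref{eq:bipolar} reads
$$
Y=y+\frac12\log k+\frac12\log\frac{1-e^{-y}(\delta_1\sinh y+\xi^TS)}{1+e^{y}(\delta_2\sinh y-\eta^TS)} .
$$
Let~$T(y)$ be this expression with~$\xi^TS$ and~$\eta^TS$ replaced by zero, and let~$B=|\xi^TS|+|\eta^TS|$. Then~$B\leq C\epsilon$ and~$\E[B]\leq C\epsilon/\sqrt d$. For a small absolute constant~$c_0$, and in the range~$e^{|y|}\leq c_0/\epsilon$, we have
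$$
T(0)=O(\epsilon),
\qquad
|T'(y)-1|\leq C\epsilon^2e^{2|y|},
\qquad
|Y-T(y)|\leq CBe^{|y|}.
$$
If~$\epsilon_0$ is small enough, each~$b\in[-1,1]$ thus equals~$T(b')$ for a unique~$b'\in[-2,2]$. We claim that
\begin{equation}
\label{eq:couple}
|G_d(Y-b)-G_d(y-b')|\leq W:=C(\epsilon+\sqrt d\,B).
\end{equation}
To prove this, note that~$G_d'(v)\leq C\sqrt d\,\sech^dv$, which implies that
$$
G_d'(v)\leq C\sqrt d\,e^{-|v|}
\qquad\text{and}\qquad
\min(|v|,1)\,G_d'(v)\leq Ce^{-|v|}.
$$
Put~$v=y-b'$, and assume first that~$e^{|y|}\leq c_0/\epsilon$. For~$c_0$ small enough,
$$
|T(y)-b-v|\leq C\epsilon^2e^{2|v|}\min(|v|,1)\leq\tfrac12\min(|v|,1),
\qquad
|Y-T(y)|\leq CBe^{|v|}\leq\tfrac12 .
$$
The mean value theorem then gives~$|G_d(T(y)-b)-G_d(v)|\leq C\epsilon^2e^{|v|}\leq C\epsilon$ and~$|G_d(Y-b)-G_d(T(y)-b)|\leq C\sqrt dB$. Assume now that~$e^{|y|}>c_0/\epsilon$. Then~$X$ is within~$C\epsilon$ of~$\eta$ if~$y>0$, and of~$\xi$ if~$y<0$. By~\eqref{eq:bipolar}, $Y$ has the sign of~$y$ and~$e^{|Y|}\geq c/\epsilon$. Both values of~$G_d$ in~\eqref{eq:couple} are then within~$C\epsilon$ of the same endpoint of~$[0,1]$. This proves~\eqref{eq:couple}.

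Let~$O=G_d(y-b')$ and~$O'=G_d(Y-b)$, and let~$D_0$ and~$D_1$ be the respective Kolmogorov distances from their laws to the uniform law on~$[0,1]$. The variable~$W$ is a function of~$S$, hence is independent of~$O$, and~$\E[W]\leq C\epsilon$. If~$\Q=\nu$, take~$b=T(0)$. Then~$O$ is uniform, and conditioning on~$W$ gives~$D_1\leq\E[W]$. This proves the second claim.

For the first claim, fix any~$b\in[-1,1]$. Replacing~$(O,O')$ by~$(1-O,1-O')$ if necessary, we may assume that~$\P[O\leq a]=a+D_0$ for some~$a\in[0,1]$. With~$w=4\E[W]$, independence and Markov's inequality give
\begin{align*}
\P[O'\leq a+w]
&\geq\P[O\leq a+w-W]\\
&\geq(a+D_0)\P[W\leq w]+\E[(a-W-D_0)\one_{\{W>w\}}]
\geq a+\frac{D_0}{2}-\E[W].
\end{align*}
Thus~$D_1\geq D_0/2-5\E[W]$. For fixed~$S$, the values of~$y$ for which~$X$ lies in a given cap form an interval or the complement of an interval. Hence~$\Delta(\Q)\leq D(\Q,\SC(\tanh(b'/2)\theta))\leq2D_0$. Taking the infimum over~$b$ completes the proof.
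\end{proof}

We can now prove Theorem~\ref{th:minimax}. In this proof, constants may depend on~$\alpha$ and~$\beta$.

\begin{proof}[Proof of Theorem~\ref{th:minimax}]
(i) Let~$n\geq C_*/(r\varepsilon)^2$. Since~$r\sqrt n\geq\sqrt{C_*}$, the smallness conditions of Lemmas~\ref{lem:mean} and~\ref{lem:tilt} are met below once~$C_*$ is large.

Consider first a uniform sample with the fixed anchor~$\xi=-\theta$. By~\eqref{eq:moments}, Lemma~\ref{lem:mean} and~\eqref{eq:move}, both~$\|\hat\phi\|$ and the second term of~$K_n$ are at most~$C/\sqrt n$ with probability at least~$1-\alpha/2$. We bound the first term by Lemma~\ref{lem:tilt} and the Dvoretzky--Kiefer--Wolfowitz inequality, applied conditionally on the second block. By Proposition~\ref{prop:df}(ii), it follows that the critical value of~$K_n$ is at most~$C_1/\sqrt n$.

Now let~$\P\in\mathcal R_d(r,\varepsilon)$ and~$\theta=\mu(\P)/\|\mu(\P)\|$. Since~$\E[\tanh y]>0$, the shift that gives~$\P$ mean zero is negative. Apply it to the anchor and to the last two blocks, and call~$\Q$ the resulting law of the observations. Then~$\mu(\Q)=0$ and~$\Delta(\Q)\geq\varepsilon$. By~\eqref{eq:anchor}, \eqref{eq:moments} and the Dvoretzky--Kiefer--Wolfowitz inequality, with probability at least~$\beta$,
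$$
\|\xi+\theta\|\leq\frac{C}{r\sqrt n},
\qquad
\|\mu(\Q_m)\|\leq\frac C{\sqrt n},
\qquad
\sup_v|\hat G(v)-H(v)|\leq\frac C{\sqrt n}.
$$
Here, $\Q_m$ is the empirical measure of the second block, and~$H$ is as in Lemma~\ref{lem:tilt} with~$\phi=\hat\phi$. Suppose that these bounds hold and that~$K_n\leq C_1/\sqrt n$. The second term of~$K_n$ then gives~$\|\Sigma(\M_{-\hat\phi}\Q_m)\|\leq3/4$, so that~$\|\hat\phi\|\leq C/\sqrt n$ by Lemma~\ref{lem:mean}. Lemma~\ref{lem:tilt} now yields
$$
\frac{C_1}{\sqrt n}\geq K_n\geq\frac\varepsilon4-\frac{C}{r\sqrt n},
$$
which is impossible if~$C_*$ is large enough. The test therefore rejects with probability at least~$\beta$.

\medskip
(ii) Let~$\P_n$ be the empirical measure of the sample. The statistic~$\Delta(\P_n)$ is invariant, and~$|\Delta(\P_n)-\Delta(\P)|\leq D(\P_n,\P)$. Caps form a Vapnik--Chervonenkis class of dimension at most~$d+2$, so that~$\E[D(\P_n,\P)]\leq C\sqrt{d/n}$ for every~$\P$ \citep[Section~8.3]{Ver}. By Markov's inequality, the test that rejects when~$\Delta(\P_n)>\varepsilon/2$ has the required level and power.

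\medskip
(iii) For~$a\in(0,1/20]$, let~$\Q$ have $\nu$-density~$g=1+af$, where~$f=\cos z-\int\cos z\,d\nu$. Then~$D(\Q,\nu)\geq a\sup_v|\int_{\{z\leq v\}}f\,d\nu|$. This supremum is positive for each~$d$, and its lower limit as~$d\to\infty$ is positive because~$z$ is asymptotically normal. Hence~$D(\Q,\nu)\geq c_1a$ for an absolute~$c_1>0$.

Let~$\phi\in\B$ and~$b=\dH(0,\phi)$. The total variation distance between~$\SC(\phi)$ and~$\nu$ is~$2G_d(b/2)-1$. The hemisphere centered at~$\phi/\|\phi\|$ shows that~$D(\SC(\phi),\SC(-\phi))\geq2G_d(b)-1$. Since~$\Q$ is antipodally symmetric, it follows that
$$
D(\SC(\phi),\nu)\leq D(\SC(\phi),\SC(-\phi))\leq2D(\Q,\SC(\phi)).
$$
Thus~$D(\Q,\nu)\leq3\Delta(\Q)$. We take~$a=3\varepsilon/c_1$, so that~$\Delta(\Q)\geq\varepsilon$.

Let~$\P$ be the shift of~$\Q$ by some~$b>0$ so large that~$\|\mu(\P)\|\geq r$ and~$v=\tanh b\geq1/2$. Then~$\P\in\mathcal R_d(r,\varepsilon)$. By~\eqref{eq:shift}, its $\nu$-density is proportional to~$g(u')(1+vu')^d$, where~$u'=(u-v)/(1-vu)$ increases with~$u$. The logarithmic derivative in~$u'$ is at least~$d/3-\sqrt p/18>0$, so the density is increasing.

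Since~$\|g-1\|_2\leq a$, comparing~$\P$ with the same shift of~$\nu$ gives
$$
\beta_n(\P)\leq\alpha+\{(1+a^2)^n-1\}^{1/2},
$$
which is less than~$\beta$ if~$n\varepsilon^2$ is small enough. For invariant tests, we use~\eqref{eq:second}. Since~$g$ is even, $a_1=0$, and~\eqref{eq:laplace} gives~$\chi(\rho)\leq a^2(\rho^2+1/d)$. The even moments of~$\sqrt p\rho$ are at most the standard normal ones. For~$2na^2<p$, we therefore have
$$
\E_0[L^2]\leq e^{na^2/d}(1-2na^2/p)^{-1/2}.
$$
Consequently, $\beta_n^\inv(\P)\leq\alpha+(\E_0[L^2]-1)^{1/2}$ is less than~$\beta$ if~$n\varepsilon^2/d$ is small enough.
\end{proof}

\end{document}
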